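# An Exact Correctness Criterion for Product Constructions: From Least Fixed Points to ω-Regular and Borel Requirements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal inference asks how likely, or how costly, it is for the traces of a program to meet a requirement. Watanabe, Junges, Rot and Hasuo gave a coalgebraic account of the product constructions that solve such problems. They proved that one commuting diagram, together with strictness and continuity of the query, suffices for correctness under least fixed point semantics.

We strengthen their theorem in two ways. First, we give a criterion that is necessary and sufficient whenever some instance of the inference problem has answer $\bot$. Second, we give a necessary and sufficient criterion for all Borel acceptance conditions, which include the ω-regular ones. If the semantic structure of the product is continuous in both order directions, then a monotone query is computed correctly for all Borel conditions exactly when it is computed correctly for safety and reachability. The diagram to be checked stays the same, whatever the alternation depth of the fixed points. Counterexamples and an undecidability result show that the hypotheses cannot simply be omitted.

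## 1 Introduction

Probabilistic and weighted programs generate traces, and one often wants the probability or the least cost of the traces that satisfy a temporal requirement. The standard method runs the program in step with an automaton for the requirement and analyses the resulting product.

Watanabe, Junges, Rot and Hasuo [18] model the system and the requirement as coalgebras $c$ and $d$, and obtain the product $c\otimes d$ from a distributive law. The product is *correct* for a query $q$ if, for all $c$ and $d$,
$$⟦c\otimes d⟧=q\circ(⟦c⟧\times⟦d⟧).\tag{1}$$
All three semantics are least fixed points. Their main theorem [18, Thm. 4.7] derives (1) when $q$ is strict and ω-continuous and a one-step diagram commutes. A variant [18, Prop. 4.9] needs the diagram only along Kleene iterations.

**From sufficient to exact.** These conditions are not necessary. For instance, the probability that a trace is *rejected* is computed by the usual product, although that query is not even monotone. We identify the part of the diagram, and the amount of continuity, that correctness actually forces.

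**From one fixed point to many.** Liveness requirements need alternating least and greatest fixed points, and ω-regular properties are left as future work in [18]. Correctness results are known for particular kinds of branching (§8). Our main theorem treats arbitrary functors and distributive laws, and all Borel acceptance conditions.

**Contributions.** We provide

- a semantics for Borel acceptance conditions over any complete lattice, extending nested fixed points (§3);
- an exact criterion for least fixed points that contains both criteria of [18] (Thm. 4.2);
- our main theorem, an exact criterion for ω-regular and Borel requirements (Thm. 4.5); and
- two case studies (§5, §6) and limits on further generalisation (§7).

Proofs omitted from the main text are in Appendix B.

**Notation.** We write $\mathbf 2=\{\bot,\top\}$. The functors $\mathcal P$, $\mathcal P_f$ and $\mathcal D$ give subsets, finite subsets and countably supported distributions. Functions are ordered pointwise, and a value also denotes the constant function with that value.

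The set $Y^\omega$ has the product of the discrete topologies. For $W\subseteq Y^\omega$, we write $W^c$ for its complement and $w^{-1}W=\{\rho\mid w\rho\in W\}$. A *cylinder of length $n$* is a set $wY^\omega$ with $|w|=n$. We write $\overline W_n$ for the union of the cylinders of length $n$ that meet $W$, and $\underline W_n$ for the union of those contained in $W$.

## 2 Overview

Suppose that a robot emits $1$ when it recharges and $0$ otherwise, and that it must recharge infinitely often. The requirement is the nested fixed point $\nu v.\,\mu u.\,(0u\cup 1v)$ on languages.

One might try to move the query through the fixed points one at a time. The general rules for doing so ask the query to preserve directed joins and filtered meets, and natural queries do not. Probability does not preserve directed unions, since every language is the directed union of its finite subsets. Least cost does not even preserve countable descending intersections: if all words cost $0$, then each language $\{0^m1^\omega\mid m\ge n\}$ has cost $0$, while their intersection is empty. For automata on trees, the iterations can be transfinite and the languages need not be Borel [9].

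We place the continuity assumption on the *product* instead. Its values are typically numbers, combined by sums, products and minima. Continuity there allows a lower bound on the product's value to be witnessed by a compact set of accepting runs. Dually, an upper bound is witnessed by a compact set of rejecting runs. Projecting these sets to the requirement gives a safety condition $K$ and a reachability condition $U$ with $K\subseteq W\subseteq U$, where $W$ is the given acceptance condition.

> A monotone query that agrees with the product on safety and reachability is squeezed into agreeing with it on every Borel condition.

## 3 Coalgebraic Inference with Acceptance Conditions

### 3.1 Semantics of Coalgebras

Let $F$ be a functor on sets and $\tau\colon F\Omega\to\Omega$ a *modality*. As in [18], a coalgebra $c\colon X\to FX$ has the *predicate transformer* $\Phi_c(u)=\tau\circ Fu\circ c$ on $\Omega^X$.

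**Definition 3.1 (semantics, realisable value).** A *semantics* chooses a fixed point $⟦c⟧$ of $\Phi_c$ for every $c$, so that $⟦c⟧=⟦c'⟧\circ h$ for every coalgebra morphism $h\colon c\to c'$. Values of the form $⟦c⟧(x)$ are *realisable*.

The least fixed point semantics of [18] is an example. Indeed $\Phi_c(u\circ h)=\Phi_{c'}(u)\circ h$, so the two Kleene iterations correspond. The same identity shows that unique fixed points form a semantics. By transfinite iteration, so do greatest fixed points of monotone transformers on a complete lattice.

**Definition 3.2 (semantic structures).** The structure $(\Omega,\tau)$ is

- *monotone* if $\Omega$ is a complete lattice and every $\Phi_c$ is monotone;
- *continuous* if $\Omega$ is a continuous lattice (Appendix A) and every $\Phi_c$ preserves directed joins;
- *bicontinuous* if it is continuous for both the given and the reversed order.

Finite lattices, powersets, complete chains such as $[0,1]$ and $\mathbb N^\infty$, and finite products of these are continuous lattices in both orders.

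### 3.2 Acceptance Conditions

Fix a monotone structure and a coalgebra $d\colon Y\to FY$. An *acceptance condition* is a set $W\subseteq Y^\omega$. Closed conditions are *safety* conditions, and open ones are *reachability* conditions. A map $p\colon Y\to\{1,\dots,k\}$ defines the *parity* condition $W_p$: the largest priority seen infinitely often is even. Parity conditions are Borel.

The following notion is a winning strategy in the fixpoint game of Baldan, König and Padoan [3], with an arbitrary winning condition in place of parity.

**Definition 3.3 (certificate).** A *$W$-certificate* is a rooted tree, with arbitrary branching, whose nodes $s$ carry a state $y_s\in Y$ and a label $\ell_s\in\Omega$, subject to two conditions.

1. At every node, $\ell_s\le\Phi_d(u_s)(y_s)$, where
$$u_s(y)=\bigvee\{\ell_{s'}\mid s'\text{ is a child of }s,\ y_{s'}=y\}.$$
2. The sequence of states along every infinite branch belongs to $W$.

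We let $⟦d,W⟧(y)$ be the join of the root labels of the $W$-certificates with root state $y$. The same definition in the reversed order gives *dual certificates* and $⟦d,W⟧^{\mathrm{op}}$.

**Proposition 3.4.**

1. $⟦d,W⟧$ is monotone in $W$, and $⟦d,W⟧(y)=\Phi_d(⟦d,y^{-1}W⟧)(y)$.
2. If $W$ is Borel, then $⟦d,W⟧=⟦d,W^c⟧^{\mathrm{op}}$.
3. With $\eta_j=\nu$ for even $j$ and $\eta_j=\mu$ for odd $j$,
$$⟦d,W_p⟧=\eta_kv_k.\cdots\eta_1v_1.\ \Phi_d\big(y\mapsto v_{p(y)}(y)\big).$$
In particular, $⟦d,\emptyset⟧=\mu\Phi_d$ and $⟦d,Y^\omega⟧=\nu\Phi_d$.

Thus least fixed point semantics is the case $W=\emptyset$, and parity conditions receive their usual meaning. Part 3 is essentially the game characterisation of [3]; we include a proof for completeness.

**Proposition 3.5 (approximation).**

1. If the structure is continuous, then for every $W$,
$$⟦d,W⟧=\bigvee\{⟦d,K⟧\mid K\subseteq W\text{ compact}\}.$$
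2. If $\Phi_d$ preserves meets of descending sequences, then $⟦d,K⟧=\bigwedge_n⟦d,\overline K_n⟧$ for closed $K$. If it preserves joins of ascending sequences, then $⟦d,U⟧=\bigvee_n⟦d,\underline U_n⟧$ for open $U$.

## 4 Exact Criteria for Product Constructions

### 4.1 Coalgebraic Product

We use the data of [18], writing $P$ for $S\otimes R$. There are functors $F_S,F_R,F_P$ for systems, requirements and products, with modalities $\tau_S,\tau_R,\tau_P$ on $\Omega_S,\Omega_R,\Omega_P$. There is a *query* $q\colon\Omega_S\times\Omega_R\to\Omega_P$. Finally, there is a *distributive law*, that is, a natural transformation
$$\lambda_{X,Y}\colon F_SX\times F_RY\to F_P(X\times Y).$$
The product of $c\colon X\to F_SX$ and $d\colon Y\to F_RY$ is $c\otimes d=\lambda_{X,Y}\circ(c\times d)$.

**Definition 4.1 (the diagram).** The *diagram commutes on* $(\mathcal A,\mathcal B)$, for $\mathcal A\subseteq\Omega_S$ and $\mathcal B\subseteq\Omega_R$, if
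$$q\circ(\tau_S\times\tau_R)=\tau_P\circ F_P(q)\circ\lambda_{\Omega_S,\Omega_R}\tag{2}$$
holds on the image of $F_S\mathcal A\times F_R\mathcal B$ in $F_S\Omega_S\times F_R\Omega_R$.

Given $c$, $d$ and values $a\in\Omega_S$, $b\in\Omega_R$, put
$$q^{a,b}_k=q\circ\big(\Phi_c^k(a)\times\Phi_d^k(b)\big).$$
This is the answer to the query when the system and the requirement are cut off after $k$ steps and continued by $a$ and $b$.

### 4.2 Correctness for Least Fixed Points

In this subsection, systems and requirements have arbitrary semantics. As in [18], $\Omega_P$ is an ω-cpo, the transformers of $F_P$-coalgebras are ω-continuous, and products have least fixed point semantics.

**Theorem 4.2 (exact criterion for least fixed points).** Suppose that $q(a,b)=\bot$, and consider the condition
$$q\circ(⟦c⟧\times⟦d⟧)=\bigvee_k q^{a,b}_k\qquad\text{for all }c,d.\tag{L}$$

1. Suppose that, for all $c,d,k$, the diagram commutes on the ranges of $\Phi_c^k(a)$ and $\Phi_d^k(b)$. Then the product is correct if and only if (L) holds.
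2. Suppose that $a$ and $b$ are realisable. Then the product is correct if and only if the diagram commutes on the realisable values and (L) holds.

In the setting of [18], take $a=\bot$ and $b=\bot$. Strictness of $q$ gives $q(a,b)=\bot$, and ω-continuity gives (L). So part 1 contains Thm. 4.7 of [18]. It also contains Prop. 4.9 of [18], because set functors preserve surjections. Part 2 supplies a converse.

**Corollary 4.3.** In the setting of [18], let $q$ be strict and ω-continuous, and let the least elements of $\Omega_S$ and $\Omega_R$ be realisable. Then the product is correct if and only if the diagram commutes on the realisable values.

**Example 4.4 (rejection probability).** Take the product of terminating Markov chains and DFAs from [18, §4]. Let $q(\nu,L)=\sum_{w\notin L}\nu(w)$, and let $\tau_P$ compute the probability of reaching the rejecting sink. This query is not monotone, so neither criterion of [18] applies.

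At an argument $(\nu,\sigma,\delta)$ with $\delta(\sigma)=(L,e)$, both sides of (2) equal
$$\nu(\star)\cdot[e=\bot]+\sum_{\nu'}\nu(\nu')\,q(\nu',L),$$
where $\star$ denotes termination. Take for $a$ the zero subdistribution, and $b=\emptyset$. Then $q_k^{a,b}$ is the mass of the rejected traces of length at most $k$. So (L) holds, and Thm. 4.2 gives correctness.

### 4.3 Correctness for ω-Regular and Borel Requirements

Now let systems have any semantics, and let the requirement and product structures be monotone. The product inherits the requirement's acceptance condition through the projection $\pi\colon(X\times Y)^\omega\to Y^\omega$. Put
$$V_W=⟦c\otimes d,\pi^{-1}W⟧,\qquad Q_W=q\circ(⟦c⟧\times⟦d,W⟧).$$
The product is *correct for* a class of conditions if $V_W=Q_W$ for all $c$, $d$ and all $W$ in the class.

A *safety value* is a value $⟦d,K⟧(y)$ with $K$ closed. We also use the condition
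$$Q_W\le Q_{W'}\qquad\text{for all }c,d\text{ and all Borel }W\subseteq W'.\tag{M}$$

**Theorem 4.5 (exact correctness criterion).** Let the product structure be bicontinuous. The following are equivalent.

**(i)** The product is correct for all Borel conditions.

**(ii)** (M) holds, and the product is correct for safety and reachability conditions.

Suppose that $q(a,b)=\bot$ and $q(a',b')=\top$ for realisable system values $a,a'$ and safety values $b,b'$. Then (i) is also equivalent to the following.

**(iii)** (M) holds, the diagram commutes on realisable system values and safety values, and for all $c,d$, closed $K$ and open $U$,
$$Q_\emptyset=\bigvee_kq_k^{a,b},\qquad Q_{Y^\omega}=\bigwedge_kq_k^{a',b'},\qquad Q_K=\bigwedge_nQ_{\overline K_n},\qquad Q_U=\bigvee_nQ_{\underline U_n}.\tag{3}$$

If $q$ is monotone in its second argument, then (M) is automatic, and (i) is also equivalent to the following.

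**(iv)** The product is correct for all parity conditions.

Criterion (iii) involves no nested fixed points beyond the monotonicity condition (M), and its limits range over finite horizons only. Moreover, only the diagram mentions $F_P$, $\lambda$ or $\tau_P$. Once one correct product is known for a query, the diagram alone therefore decides the correctness of every other bicontinuous product for that query.

Unbounded nondeterminism typically gives products that are continuous but not bicontinuous. For these, continuity of the query can supply the missing half.

**Proposition 4.6.** Let the product structure be continuous, let the diagram commute everywhere, and let each $q(\alpha,-)$ preserve $\bot$ and directed joins. Then the product is correct for all acceptance conditions if and only if it is correct for safety conditions.

## 5 Case Study I: Probabilistic Programs That Generate Infinite Words or Trees

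Let $\Sigma$ and $I$ be finite nonempty sets of letters and directions. The space of labelled trees is $T=\Sigma^{I^*}\cong\Sigma\times T^I$.

A system is a coalgebra $c\colon X\to\mathcal D(X^I)\times\Sigma$. For $|I|=1$ it is a Markov chain that never terminates. Let $\Omega_S$ be the set of Borel probability measures on $T$, and put
$$\tau_S(\nu,\sigma)=\sum_{(m_i)_i}\nu\big((m_i)_i\big)\cdot\Big(\mathrm{Dirac}(\sigma)\otimes\bigotimes_i m_i\Big).$$
The marginal of $\Phi_c^k(u)(x)$ on the first $k$ levels does not depend on $u$. Hence the law of the generated tree is the unique fixed point $⟦c⟧$.

Let $M$ be the set of monotone functions $\mathbf 2^I\to\mathbf 2$. A requirement is a coalgebra $d\colon Y\to(M\times Y^I)^\Sigma$, and $\Omega_R=\mathcal P(T)$. If $\delta(\sigma)=(f,(L_i)_i)$, then $\tau_R(\delta)$ contains $(\sigma,(t_i)_i)$ exactly when $f$ is true on the bits $[t_i\in L_i]$.

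A tree belongs to $⟦d,W⟧(y)$ exactly when the automaton wins the usual acceptance game on it. Indeed, a winning strategy is a certificate with singleton labels, and a certificate gives a strategy by following children whose labels contain the current subtree. Deterministic word automata and the game automata considered in [14] are special cases.

Let $F_PZ=\mathcal D(Z^I)\times M$. For $\delta(\sigma)=(f,(y_i)_i)$, the law sends $((\nu,\sigma),\delta)$ to $(\nu',f)$, where $\nu'$ is the image of $\nu$ under $(x_i)_i\mapsto(x_i,y_i)_i$. On $\Omega_P=[0,1]$, put
$$\tau_P(\nu,f)=\sum_r\nu(r)\hat f(r),$$
where $\hat f(r)$ is the probability that $f$ is true on independent bits with biases $r_i$.

**Proposition 5.1.** For Borel $W$, the language $⟦d,W⟧(y)$ is measurable for the completion of $⟦c⟧(x)$, and its probability is $V_W(x,y)$.

*Proof.* Each coordinate of a product transformer is a uniformly convergent sum of monotone polynomials. So the product structure is bicontinuous. Let $q(m,L)$ be the outer measure of $L$ under $m$. It is monotone in $L$, and we check (iii).

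Membership of a tree in $\Phi_d(u)(y)$ depends monotonically on finitely many memberships in values of $u$. So $\Phi_d$ preserves limits of monotone sequences. It also preserves Borel sets. By Prop. 3.4(1,3) and Prop. 3.5(2), the values of closed and open conditions are Borel. On Borel sets, (2) expresses independence of the subtrees.

Take any realisable $a=a'$, and take $b=\emptyset$ and $b'=T$, which are realised by the constant functions in $M$. The values of $\Phi_d^k(b)$ and $\Phi_d^k(b')$ depend only on the first $k$ levels, where $\Phi_c^k(a)$ agrees with $⟦c⟧$. All four equations (3) now follow from σ-additivity.

By Thm. 4.5, $V_W$ is the outer measure. The same argument applies to inner measure, so the two coincide. ∎

For finite parity automata, results of this kind are known [6, 9, 14]. Here both the formula and measurability follow from a check on Borel sets alone.

## 6 Case Study II: Weighted Programs and Weighted ω-Regular Requirements

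Weighted ω-regular requirements are another direction suggested in [18]. A system is a coalgebra $c\colon X\to\mathcal P_f(X\times\Sigma\times\mathbb N)$, and a requirement is a coalgebra $d\colon Y\to\mathcal P_f(Y\times\mathbb N)^\Sigma$. Both domains are $\mathcal P((\Sigma\times\mathbb N)^\omega)$, with
$$\tau_S(E)=\bigcup_{(L,\sigma,m)\in E}(\sigma,m)L,\qquad\tau_R(\delta)=\bigcup_{\sigma}\ \bigcup_{(L,n)\in\delta(\sigma)}(\sigma,n)L.$$
Systems have greatest fixed point semantics, which collects the labels of their infinite paths. As in §5, $⟦d,W⟧$ collects the labels of the runs whose state sequence lies in $W$.

The query $q(L,L')$ is the least total weight $\sum_i(m_i+n_i)$ over $(\sigma_i,m_i)_i\in L$ and $(\sigma_i,n_i)_i\in L'$. Its values lie in $(\mathbb N^\infty,\ge)$, and $\min\emptyset=\infty$. The product has $F_PZ=\mathcal P_f(Z\times\mathbb N)$ and
$$\lambda(E,\delta)=\{((x,y),m+n)\mid(x,\sigma,m)\in E,\ (y,n)\in\delta(\sigma)\},\qquad\tau_P(E)=\min_{(r,m)\in E}(r+m).$$

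**Proposition 6.1.** This product is correct for all Borel conditions.

*Proof.* The product structure is bicontinuous and $q$ is monotone. The diagram commutes everywhere, because $q$ turns unions into minima and adds the weights of a common first letter.

Take $a=b=\emptyset$ and $a'=b'=\{(\sigma,0)^\omega\}$. Both sides of the first equation in (3) are $\infty$. The value $q_k^{a',b'}$ is the least weight of a pair of paths of length $k$ with the same trace, so König's lemma gives the second equation.

The pairs of infinite paths from $(x,y)$ with the same trace form a compact space, in which the pairs of weight at most $r$ form a closed set. This gives the third equation. The fourth follows from $U=\bigcup_n\underline U_n$. ∎

## 7 Limits of the Criteria

One would like Cor. 4.3 to hold without its realisability hypothesis. It does not, and no decidable condition can take its place.

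**Proposition 7.1.** Correctness in the sense of [18] is undecidable for finite domains and finite polynomial functors. This remains so when $q$ is strict and ω-continuous and the diagram commutes on all realisable values.

Likewise, Thm. 4.5 does not extend to all monotone products.

**Proposition 7.2.** In each of the following situations there are data, with $q$ monotone in its second argument, that satisfy (ii) but fail for a two-state requirement with a parity condition.

1. The product transformers preserve all joins and meets, but $\Omega_P$ is only assumed to be a complete lattice.
2. $\Omega_P=\mathbf 2$, and the product structure is only assumed to be continuous.

## 8 Related Work

**Coalgebraic products.** The framework, the diagram (2) and the induction behind Thm. 4.2(1) are from [18]. Kori and Watanabe [11] use the same sufficient criterion in a no-go theorem for Markov chains and NFAs, and in a new product with multiset automata. A denotational version for higher-order programs appears in [19].

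Products with parity automata are studied for semiring-weighted branching by Cîrstea, Shimizu and Hasuo [8] and by Cîrstea and Kupke [7]. Coalgebraic trace semantics for parity automata is developed in [17]. Theorem 4.5 assumes no semiring or monad structure, covers Borel conditions, and gives an equivalence.

**Fixed points and games.** Our certificates come from the fixpoint games of [2, 3], and the use of the way-below relation follows [2]. The transfer results for nested fixed points in [3] rely on continuity or co-continuity of the map between the lattices. In Thm. 4.5 that map is the query, which need have neither property.

**Regularity.** Approximation from within by compact sets goes back to Choquet [5]. Martin's proof of Blackwell determinacy [13] uses an auxiliary game about claimed values, and it yields approximation by closed and open winning sets; see also [1]. Propositions 3.4(2) and 3.5(1) adapt these ideas from real-valued games to operators on lattices. The probabilistic results recovered in §5 build on Mio's tree games [15], and are extended to branching processes in [16].

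## 9 Conclusion and Future Work

Restricted to the values that occur, and supplemented by conditions on the query alone, the diagram of [18] characterises correctness. For bicontinuous products and monotone queries, safety and reachability already decide correctness for every Borel requirement.

As in [18], correctness here quantifies over all coalgebras. Our sufficient conditions apply to finite-state models, but we do not characterise products that are correct only on such models. We also place acceptance conditions on requirements only. Products that combine them with fairness conditions on the system remain to be studied.

## A Omitted Definitions

An *ω-cpo* is a partial order with a least element and joins of ascending sequences.

In a complete lattice, $\ell$ is *way below* $m$, written $\ell\ll m$, if every directed set whose join is at least $m$ contains an element above $\ell$. The lattice is *continuous* if $m=\bigvee\{\ell\mid\ell\ll m\}$ for every $m$.

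We work in ZFC and use Martin's theorem [12] in the form of [10, Thm. 20.5]: in a two-player game of perfect information on an arbitrary discrete set of moves, with a Borel winning set, one player has a winning strategy. As usual, a player with no legal move loses.

## B Omitted Propositions and Proofs

### B.1 Proof of Proposition 3.4

The root label of a certificate may always be lowered. Certificates with the same root state may be merged, by identifying their roots and joining their root labels. Hence $⟦d,W⟧(y)$ is itself the root label of a certificate, which we call *optimal*.

**Part 1.** Monotonicity in $W$ is immediate. In a $W$-certificate with root state $y$, the subtrees at the children of the root are $y^{-1}W$-certificates. This gives $\le$ in the equation. For $\ge$, place an optimal $y^{-1}W$-certificate for each state under a root labelled $\Phi_d(⟦d,y^{-1}W⟧)(y)$.

**Part 2.** We first show $⟦d,W⟧\le⟦d,W^c⟧^{\mathrm{op}}$. Let $s$ be a node of a $W$-certificate and $t$ a node of a dual $W^c$-certificate, with the same state $y$ and with $\ell_s\not\le\ell_t$. We have $\ell_s\le\Phi_d(u_s)(y)$ and $\Phi_d(u_t)(y)\le\ell_t$, so $u_s\not\le u_t$.

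The values of $u_s$ are joins and those of $u_t$ are meets. So $s$ and $t$ have children $s'$ and $t'$ with the same state and $\ell_{s'}\not\le\ell_{t'}$. If the two roots were such a pair, repeating this step would give a state sequence in $W\cap W^c$. This proves the inequality.

For the converse, consider a game with positions $(y,\ell)\in Y\times\Omega$. Eve chooses $E\subseteq Y\times\Omega$ such that
$$\ell\le\Phi_d(u_E)(y),\qquad\text{where }u_E(y')=\bigvee\{\ell'\mid(y',\ell')\in E\}.$$
Adam then chooses the next position from $E$. Eve wins an infinite play if its state sequence lies in $W$. This game is Borel, and a winning strategy for Eve is a $W$-certificate. By determinacy, it suffices to show that Adam has no winning strategy from $(y_0,\ell_0)$, where $\ell_0=⟦d,W^c⟧^{\mathrm{op}}(y_0)$.

Suppose that he has one. Let $s$ be a finite play that follows it and ends in a position $(y_s,\ell_s)$. Let $R_s$ be the set of his replies to Eve's legal moves after $s$. Put
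$$E_s=(Y\times\Omega)\setminus R_s,\qquad m_s=\Phi_d(u_{E_s})(y_s).$$
The move $E_s$ is illegal, since Adam's reply to it would lie in both $E_s$ and $R_s$. Therefore
$$\ell_s\not\le m_s.\tag{4}$$

Build a tree of such plays, starting from the initial position. As children of $s$, choose for each element of $R_s$ one extension of $s$ by one round that follows the strategy and ends in that element. Let $e_s(y)$ be the meet of the values $m_{s'}$ over the children $s'$ with state $y$.

If $(y,e_s(y))$ belonged to $R_s$, its child $s'$ would satisfy $\ell_{s'}=e_s(y)\le m_{s'}$, contrary to (4). So $(y,e_s(y))\in E_s$ for every $y$. Hence $e_s\le u_{E_s}$, and $\Phi_d(e_s)(y_s)\le m_s$.

Every infinite branch is a play won by Adam. The tree with labels $m_s$ is therefore a dual $W^c$-certificate. By the definition of $\ell_0$, its root label is at least $\ell_0$. This contradicts (4) at the root.

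**Part 3.** Allow any choice of $\eta_j\in\{\mu,\nu\}$. Let $W$ consist of the sequences whose largest recurring priority $j$ has $\eta_j=\nu$. We prove that the nested fixed point is at most $⟦d,W⟧$. The same statement in the reversed order, together with part 2, gives the opposite inequality.

For parameters $\bar v=(v_{j+1},\dots,v_k)$, put
$$N_j(\bar v)=\eta_jv_j.\cdots\eta_1v_1.\ \Phi_d\big(y\mapsto v_{p(y)}(y)\big).$$
A *$j$-certificate over $\bar v$* is defined like a $W$-certificate, with one change. Each non-root node $s$ with $p(y_s)>j$ must be a leaf, and it must satisfy $\ell_s\le v_{p(y_s)}(y_s)$ in place of condition 1. Let $C_j(\bar v)(y)$ be the greatest root label at $y$, which exists by merging.

We show $N_j\le C_j$ by induction on $j$; the case $j=k$ is the claim. For $j=0$, give the root one leaf with label $v_{p(y')}(y')$ for each state $y'$.

Suppose that $\eta_j=\mu$, and put $w=C_j(\bar v)$. In a $(j-1)$-certificate over $(w,\bar v)$, replace each non-root node of priority $j$ by a $j$-certificate with the same root state and label. Membership in $W$ ignores finite prefixes, so the result is a $j$-certificate. Thus
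$$N_{j-1}(w,\bar v)\le C_{j-1}(w,\bar v)\le w,$$
and so $N_j(\bar v)\le w$.

Suppose that $\eta_j=\nu$, and put $w=N_j(\bar v)$. Then $w=N_{j-1}(w,\bar v)\le C_{j-1}(w,\bar v)$. Start with a $(j-1)$-certificate over $(w,\bar v)$ with root label $w(y)$. Replace each non-root node of priority $j$ by another such certificate with the same root state and label, and repeat this in the new pieces, ω times.

An infinite branch either stays in one piece from some point on, or has largest recurring priority $j$. In both cases it lies in $W$. So $w\le C_j(\bar v)$. ∎

### B.2 Proof of Proposition 3.5

**Part 1.** Take an optimal $W$-certificate at $y$, with root $s_0$. Consider a pair $(s,\ell)$ where $s$ is a node and $\ell\ll\ell_s$. Let $E$ range over the finite sets of pairs $(s',\ell')$ where $s'$ is a child of $s$ and $\ell'\ll\ell_{s'}$. Put
$$u_E(y')=\bigvee\{\ell'\mid(s',\ell')\in E,\ y_{s'}=y'\}.$$
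The functions $u_E$ form a directed set. Its join is $u_s$, because the lattice is continuous. Hence
$$\ell\ll\ell_s\le\Phi_d(u_s)(y_s)=\bigvee_E\Phi_d(u_E)(y_s),$$
and so $\ell\le\Phi_d(u_E)(y_s)$ for some $E$. Take the members of this $E$ as the children of $(s,\ell)$.

Starting from any $(s_0,\ell_0)$ with $\ell_0\ll\ell_{s_0}$, this builds a finitely branching certificate with root label $\ell_0$. Its infinite branches project to branches of the original certificate. Their state sequences form a compact set $K\subseteq W$, and $\ell_0\le⟦d,K⟧(y)$. Taking the join over $\ell_0$ gives $\le$. Monotonicity gives $\ge$.

**Part 2.** For $w\in Y^*$, put $g_w=\bigwedge_n⟦d,w^{-1}\overline K_n⟧$. By Prop. 3.4(1) and the hypothesis,
$$g_w(y)=\Phi_d(g_{wy})(y).$$
If $wyY^\omega$ misses $K$, then $(wy)^{-1}\overline K_n=\emptyset$ for $n\ge|wy|$. In that case $g_w(y)=⟦d,\emptyset⟧(y)$.

Build a tree from a one-letter word $y_0$, giving the node $wy$ the state $y$ and the label $g_w(y)$. If its cylinder meets $K$, give it all children $wyy'$. Otherwise, put an optimal $\emptyset$-certificate in its place.

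An $\emptyset$-certificate has no infinite branch. So all cylinders along an infinite branch meet $K$, and its state sequence lies in the closed set $K$. Thus $g_\varepsilon\le⟦d,K⟧$, and monotonicity gives equality.

For open $U$, apply this to $U^c$ in the reversed order and use Prop. 3.4(2). ∎

### B.3 The Diagram

Naturality of $\lambda$ gives, for all $u\colon X\to\Omega_S$ and $v\colon Y\to\Omega_R$,
$$\Phi_{c\otimes d}\big(q\circ(u\times v)\big)(x,y)=(\tau_P\circ F_Pq\circ\lambda)\big(F_Su(c(x)),\,F_Rv(d(y))\big).\tag{5}$$
If the diagram commutes on sets containing the ranges of $u$ and $v$, it follows that
$$\Phi_{c\otimes d}\big(q\circ(u\times v)\big)=q\circ\big(\Phi_c(u)\times\Phi_d(v)\big).\tag{6}$$

**Lemma B.1.** Let $\mathcal A$ be the set of realisable system values. Let $\mathcal B$ be the set of realisable requirement values in the setting of §4.2, and the set of safety values in the setting of §4.3.

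1. $\Phi_c$ preserves $\mathcal A$-valued functions, and $\Phi_d$ preserves $\mathcal B$-valued functions.
2. If the product is correct (in §4.3, correct for safety conditions), then the diagram commutes on $(\mathcal A,\mathcal B)$.

*Proof.* Let $\xi\in F_S\mathcal A$ and $\zeta\in F_R\mathcal B$, with images $\bar\xi\in F_S\Omega_S$ and $\bar\zeta\in F_R\Omega_R$.

For each $\alpha\in\mathcal A$, choose a coalgebra with a state $x_\alpha$ of value $\alpha$. Let $c$ be their disjoint union, extended by a new state $x_*$ with $c(x_*)=F_S(\alpha\mapsto x_\alpha)(\xi)$. The inclusions are coalgebra morphisms, so $⟦c⟧(x_\alpha)=\alpha$. Hence
$$F_S⟦c⟧(c(x_*))=\bar\xi,\qquad⟦c⟧(x_*)=\tau_S(\bar\xi).$$
In particular, $\tau_S(\bar\xi)\in\mathcal A$, which proves part 1 for systems.

In the setting of §4.2, construct $d$ and $y_*$ from $\zeta$ in the same way. This proves part 1 for requirements. If the product is correct, then $q\circ(⟦c⟧\times⟦d⟧)$ is a fixed point of $\Phi_{c\otimes d}$. Evaluating (5) at $(x_*,y_*)$ gives (2) at $(\bar\xi,\bar\zeta)$.

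In the setting of §4.3, choose $d_\beta$, $y_\beta$ and a closed $K_\beta$ with $⟦d_\beta,K_\beta⟧(y_\beta)=\beta$, for each $\beta\in\mathcal B$. Construct $d$ and $y_*$ as before. The set $K=\bigcup_\beta K_\beta$ is closed, because the first state of a sequence determines its component.

At a state of one component, $\Phi_d(u)$ depends only on the values of $u$ in that component. Children outside the component can thus be deleted from a certificate, and so $⟦d,K⟧(y_\beta)=\beta$. By Prop. 3.4(1),
$$⟦d,y_*K⟧(y_*)=\tau_R(\bar\zeta).$$
Since $y_*K$ is closed, $\tau_R(\bar\zeta)\in\mathcal B$. Finally, correctness for safety gives
$$Q_{y_*K}(x_*,y_*)=V_{y_*K}(x_*,y_*)=\Phi_{c\otimes d}(V_K)(x_*,y_*)=\Phi_{c\otimes d}(Q_K)(x_*,y_*).$$
By (5), this is (2) at $(\bar\xi,\bar\zeta)$. ∎

### B.4 Proof of Theorem 4.2

In part 1, we have $q_0^{a,b}=\bot$. Induction with (6) gives $q_k^{a,b}=\Phi_{c\otimes d}^k(\bot)$. The join of this sequence is $⟦c\otimes d⟧$, so (1) is equivalent to (L).

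In part 2, either side of the equivalence implies that the diagram commutes on the realisable values; for the left side this is Lemma B.1(2). By Lemma B.1(1), $\Phi_c^k(a)$ and $\Phi_d^k(b)$ take realisable values. So part 1 applies. ∎

### B.5 Proof of Theorem 4.5

We may assume that $X$ is nonempty.

**(i) implies (ii).** Closed and open sets are Borel, and $V_W$ is monotone in $W$.

**(ii) implies (i).** Let $W$ be Borel. For compact $C\subseteq\pi^{-1}W$, the set $K=\pi(C)$ is compact, hence closed, and $K\subseteq W$. Therefore
$$⟦c\otimes d,C⟧\le V_K=Q_K\le Q_W.$$
By Prop. 3.5(1), $V_W\le Q_W$.

For compact $C\subseteq\pi^{-1}(W^c)$, the set $U=\pi(C)^c$ is open and contains $W$. By Prop. 3.4(1) in the reversed order and Prop. 3.4(2),
$$⟦c\otimes d,C⟧^{\mathrm{op}}\ge⟦c\otimes d,\pi^{-1}(U^c)⟧^{\mathrm{op}}=V_U=Q_U\ge Q_W.$$
By Prop. 3.5(1) in the reversed order, the meet of the left sides is $⟦c\otimes d,\pi^{-1}(W^c)⟧^{\mathrm{op}}$. This equals $V_W$ by Prop. 3.4(2). So $V_W\ge Q_W$.

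**(ii) is equivalent to (iii).** Under either condition the diagram commutes on $(\mathcal A,\mathcal B)$; for (ii) this is Lemma B.1(2). By Lemma B.1(1) and (6),
$$q_k^{a,b}=\Phi_{c\otimes d}^k(\bot),\qquad q_k^{a',b'}=\Phi_{c\otimes d}^k(\top).$$
Taking preimages under $\pi$ commutes with forming $\overline K_n$ and $\underline U_n$. By Kleene's theorem and Prop. 3.5(2), the four equations (3) therefore hold with $V$ in place of $Q$.

Under (ii), $V$ and $Q$ agree on every condition that occurs in (3). This gives (iii).

Conversely, assume (iii). We show $V_W=Q_W$ whenever $W$ is a union of cylinders of length $n$. For $n=0$, this follows from the first two equations of (3).

If $W$ is a union of cylinders of length $n+1$, then $y^{-1}W$ is a union of cylinders of length $n$. In particular it is closed, so $⟦d,y^{-1}W⟧$ takes safety values. By Prop. 3.4(1), the induction hypothesis and (6),
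$$V_W(x,y)=\Phi_{c\otimes d}(Q_{y^{-1}W})(x,y)=q\big(⟦c⟧(x),\,\Phi_d(⟦d,y^{-1}W⟧)(y)\big)=Q_W(x,y).$$
The last two equations of (3) extend this agreement to all closed and open conditions.

**(i) is equivalent to (iv)** when $q$ is monotone in its second argument. Condition (M) follows from Prop. 3.4(1), and (i) implies (iv). We show that (iv) implies (ii).

Unfold $d$ to a coalgebra on nonempty words:
$$d^+(w)=F_R(y\mapsto wy)\big(d(\mathrm{last}(w))\big).$$
For closed $W$, put $p(w)=2$ if $wY^\omega$ meets $W$. For open $W$, put $p(w)=2$ if $wY^\omega\subseteq W$. Put $p(w)=1$ otherwise. In both cases, a sequence lies in $W$ exactly when the sequence of its nonempty prefixes lies in $W_p$.

We have $\Phi_{d^+}(u)(w)=\Phi_d(y\mapsto u(wy))(\mathrm{last}(w))$. By naturality, the analogous identity relates $c\otimes d^+$ to $c\otimes d$.

A certificate for $d$ becomes one for $d^+$ when each state is replaced by its history. In the other direction, delete every child whose word does not extend its parent's word by one letter, and keep only last letters. The same translations work for the products. Hence
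$$⟦d^+,W_p⟧(y)=⟦d,W⟧(y),\qquad⟦c\otimes d^+,\pi^{-1}W_p⟧(x,y)=V_W(x,y).$$
Correctness for $(c,d^+,W_p)$ now gives $V_W=Q_W$. ∎

### B.6 Proof of Proposition 4.6

Assume correctness for safety conditions. The query is monotone in its second argument, so the first half of the proof that (ii) implies (i) gives $V_W\le Q_W$ for every $W$.

For the converse, take an optimal $W$-certificate for $d$ at $y$. Call a nonempty finite set $E$ of its nodes a *bundle* if they have the same depth and the same state $y_E$.

We build a certificate for the product. Its root is $(x,\{\text{root}\})$. The children of $(x',E)$ are all pairs $(x'',E')$, where $x''\in X$ and $E'$ is a bundle of children of members of $E$. The node $(x',E)$ has state $(x',y_E)$ and label $q(⟦c⟧(x'),\bigvee_{s\in E}\ell_s)$.

Put $v=\bigvee_{s\in E}u_s$. By monotonicity and (6), this label is at most
$$q\big(⟦c⟧(x'),\Phi_d(v)(y_E)\big)=\Phi_{c\otimes d}\big(q\circ(⟦c⟧\times v)\big)(x',y_E).$$
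Since $q$ preserves $\bot$ and directed joins in its second argument, $q(⟦c⟧(x''),v(y'))$ is the join of the labels of the children with state $(x'',y')$. So condition 1 of Def. 3.3 holds.

By König's lemma, the bundles along an infinite branch contain an infinite branch of the original certificate. So condition 2 holds as well. The root label is $Q_W(x,y)$, and hence $Q_W\le V_W$. ∎

### B.7 Proof of Proposition 7.1

Let $\Theta$ be a finite set, and let $H,G\colon\Theta\to\mathcal P(\Theta)$. A *tiling* is a map $g\colon\mathbb N^2\to\Theta$ with
$$g(i+1,j)\in H(g(i,j)),\qquad g(i,j+1)\in G(g(i,j)).$$
The existence of a tiling is undecidable [4]; by compactness, the quadrant can be tiled exactly when the plane can.

Let $F_SX=F_RX=\Theta\times X^2$, and write the transition of a state $x$ as $(\theta(x),x\mathsf e,x\mathsf n)$. Let $\Omega_S=\Omega_R=\mathbf 2$, with modalities constantly $\top$. Let $\Omega_P=\mathbf 2^{\mathcal P(\Theta)+\{*\}}$. Put $q(\top,\top)=\top$, and let $q$ be $\bot$ elsewhere.

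Let $F_PZ=\Theta^2\times Z^4$. The law keeps both tiles and forms all four pairs of successors. Choose $\tau_P$ so that, for $B\subseteq\Theta$,
$$\begin{aligned}\Phi_{c\otimes d}(u)(x,y)(B)={}&[\theta(x)\ne\theta(y)\text{ or }\theta(x)\notin B]\ \vee\ u(x\mathsf e,y\mathsf n)(*)\\&\vee\ u(x\mathsf e,y\mathsf e)\big(H(\theta(x))\big)\ \vee\ u(x\mathsf n,y\mathsf n)\big(G(\theta(x))\big),\\ \Phi_{c\otimes d}(u)(x,y)(*)={}&u(x\mathsf n,y\mathsf e)(\Theta).\end{aligned}$$
The query is strict and ω-continuous. Only $\top$ is realisable for systems and requirements, and the diagram commutes on it. The product is correct exactly when every $⟦c\otimes d⟧$ is constantly $\top$. We show that this holds exactly when there is no tiling.

Given a tiling $g$, let $c=d$ be the grid $\mathbb N^2$ labelled by $g$. Let $u$ be false exactly at the arguments $(z,z)(B)$ with $g(z)\in B$ and at the arguments $(z\mathsf e,z\mathsf n)(*)$. Then $\Phi_{c\otimes d}(u)\le u$, so the least fixed point is not $\top$.

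Conversely, suppose that $u=⟦c\otimes d⟧\ne\top$. Write $x\approx y$ if $u(x,y)(B)$ is false for some $B\subseteq\Theta$. By the second equation, this relation is nonempty. The two equations show that $x\approx y$ implies
$$\theta(x)=\theta(y),\qquad x\mathsf e\approx y\mathsf e,\qquad x\mathsf n\approx y\mathsf n,\qquad x\mathsf{en}\approx y\mathsf{ne},$$
as well as $\theta(x\mathsf e)\in H(\theta(x))$ and $\theta(x\mathsf n)\in G(\theta(x))$.

Fix $x\approx y$. For all words $w,w'$ over $\{\mathsf e,\mathsf n\}$, it follows that
$$\theta(xw\,\mathsf{en}\,w')=\theta(yw\,\mathsf{ne}\,w')=\theta(xw\,\mathsf{ne}\,w').$$
So $\theta(xw)$ depends only on how often each letter occurs in $w$. Hence $g(i,j)=\theta(x\mathsf e^i\mathsf n^j)$ is a tiling. ∎

### B.8 Proof of Proposition 7.2

In both parts, requirements are deterministic automata over $\{0,1\}$. That is, $F_RY=Y^2$, $\Omega_R=\mathcal P(\{0,1\}^\omega)$ and $\tau_R(L_0,L_1)=0L_0\cup1L_1$. Then $⟦d,W⟧(y)$ is the set of words whose run lies in $W$. It is closed, or open, whenever $W$ is.

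The two-state automaton that remembers the last letter recognises, under suitable parity conditions, both the set $B$ of words with infinitely many 1s and its complement.

**Part 1.** Let $F_S$ be the identity functor and $\Omega_S$ a singleton, which we omit from the arguments of $q$. Let $F_PZ=Z^2$ and $\lambda(x,(y_0,y_1))=((x,y_0),(x,y_1))$. Let $\Omega_P$ be the complete lattice of regular open subsets of $\{0,1\}^\omega$. Its joins are $\operatorname{int}\operatorname{cl}\bigcup$, and its meets are $\operatorname{int}\bigcap$.

The modality $\tau_P(L_0,L_1)=0L_0\cup1L_1$ is an order isomorphism $\Omega_P^2\to\Omega_P$. So the transformers preserve all joins and meets.

Put $q(L)=\operatorname{int}\operatorname{cl}\operatorname{int}L$. This query is monotone, and the diagram commutes everywhere. It sends a closed set to its interior, and an open set to the interior of its closure. Hence (3) holds with $b=\emptyset$ and $b'=\{0,1\}^\omega$. The proof that (iii) implies (ii) does not use continuity of the lattice, so (ii) holds.

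However, $B$ has empty interior, so $q(B)=\emptyset$. The product computes $\nu v.\,\mu u.\,(0u\cup1v)$ in $\Omega_P$. For $v=\top$, the inner fixed point contains every cylinder $0^i1\{0,1\}^\omega$. It is thus dense and regular open, and equals $\top$. So the product's value is $\top$.

**Part 2.** Let $F_SX=\mathcal P(\{0,1\}\times X)$, with the greatest fixed point semantics of infinite traces. Let $F_P=\mathcal P$, let $\tau_P$ be disjunction on $\mathbf 2$, and put
$$\lambda(E,(y_0,y_1))=\{(x,y_i)\mid(i,x)\in E\}.$$
This structure is continuous. The product's value is $\top$ exactly when the trace set $T$ of the system meets the language $L$ of the requirement.

Put $q(T,L)=\bot$ exactly when some countable union of closed sets contains $T$ and is disjoint from $L$. This query is monotone. If $L$ is closed or open, its complement is such a union, so $q(T,L)=[T\cap L\ne\emptyset]$. Thus (ii) holds.

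Consider the system on $\mathbb N$ with transitions $n+1\xrightarrow{0}n$ and $0\xrightarrow{1}n$ for all $n$. Its trace set from $0$ is $T=1B$. For $L=B^c$, the product's value is $\bot$.

Every closed subset of $B$ is nowhere dense, whereas $T$ is comeagre in the cylinder $1\{0,1\}^\omega$. By Baire's theorem, countably many closed subsets of $B$ cannot cover $T$. Hence $q(T,L)=\top$. ∎
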